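\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\nep}{n_\eps}
\newcommand{\cep}{c_\eps}
\newcommand{\uep}{u_\eps}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Only the fluid can cause singularities\\ in a chemotaxis-fluid system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the chemotaxis-Navier-Stokes system
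\begin{align*}
 n_t+u\cdot\na n&=\Delta n-\na\cdot(nS(x,n,c)\na c)+\kappa n-\mu n^2\\
 c_t+u\cdot\na c&=\Delta c-nc\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi+f,\qquad \na\cdot u=0
\end{align*}
in a smooth bounded domain $\Om\subset\R^3$, for large data, any $\mu>0$ and a bounded matrix-valued sensitivity $S$ of arbitrary size and structure. We prove that $n$ and $\na c$ are bounded near every point of $\Ombar\times(0,\infty)$ near which $u\in L^p$ for some $p>5$. For every suitable weak solution, the singular set is bounded and has vanishing one-dimensional parabolic Hausdorff measure, and the solution tends to $(\frac\kappa\mu,0,0)$ in $C^2(\Ombar)$. For a Stokes fluid, and in every dimension if there is no fluid, we obtain global bounded classical solutions.\\
\textbf{Math Subject Classification (2020):} 35B65, 35B40, 35K55, 35Q30, 92C17
\end{abstract}

\section{Introduction}

A suspension of swimming bacteria has two ways of getting into trouble. The cells, all heading for the same oxygen, might pile up in one place; or the water, stirred by their weight, might develop a singularity of its own. Knowing that everything is calm in the end tells us little about whether either happens on the way. We will show that the slightest quadratic death rate rules out the first kind of trouble wherever the second is absent.

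The model goes back to Tuval et al.\ \cite{tuval}. Bacteria of density $n$ and oxygen of concentration $c$ diffuse and are carried by a fluid with velocity $u$ and pressure $P$. The cells consume oxygen, reproduce and die according to a logistic law, and act on the fluid through a gravitational potential $\Phi$; an external force $f$ is also permitted. Near surfaces, bacteria need not swim parallel to the oxygen gradient \cite{XO}, and so we let their sensitivity be a matrix. This leads to
\begin{equation}\label{sys}
\begin{aligned}
 n_t+u\cdot\na n&=\Delta n-\na\cdot(nS(x,n,c)\na c)+\kappa n-\mu n^2&&\text{in }\Om\times(0,\infty),\\
 c_t+u\cdot\na c&=\Delta c-nc&&\text{in }\Om\times(0,\infty),\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi+f,\qquad\na\cdot u=0&&\text{in }\Om\times(0,\infty),\\
 (\na n-nS\na c)\cdot\nu&=\partial_\nu c=0,\qquad u=0&&\text{on }\partial\Om\times(0,\infty),\\
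 (n,c,u)(\cdot,0)&=(n_0,c_0,u_0)&&\text{in }\Om.
\end{aligned}
\end{equation}
Here $\Om\subset\R^d$ is a bounded domain with smooth boundary, and $d=3$ whenever the fluid equation is present. We assume
\begin{equation}\label{assS}
 \kappa\ge0,\quad\mu>0,\quad S\in C^2(\Ombar\times[0,\infty)^2;\R^{d\times d}),\quad |S(x,n,c)|\le S_0(c)
\end{equation}
with a nondecreasing function $S_0$. With $A$ denoting the Stokes operator in $L^2_\sigma(\Om)$, the data are to satisfy
\begin{equation}\label{assdata}
\begin{cases}
 0\le n_0\in C^0(\Ombar),\quad n_0\not\equiv0,\quad 0\le c_0\in W^{1,q}(\Om),\quad u_0\in D(A^\alpha),\quad\Phi\in C^{1+\beta}(\Ombar),\\
 f\in L^2((0,\infty);L^{\frac65}(\Om))\cap L^\infty(\Om\times(0,\infty))\cap C^{\beta,\frac\beta2}(\Ombar\times[0,\infty)),\quad \lim\limits_{t\to\infty}\|f(t)\|_{L^{3/2}(\Om)}=0
\end{cases}
\end{equation}
for some $q>d$, $\alpha\in(\frac34,1)$ and $\beta\in(0,1)$.

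Our starting point is the work of Lankeit \cite{L} on the case $S\equiv\chi\,\mathrm{Id}$. He constructed a weak solution which is smooth after some waiting time and converges to $(\frac\kappa\mu,0,0)$ in $C^1(\Ombar)$. (See \cite{V} for an earlier existence result and \cite{Wang} for weaker degradation.) What happens during the waiting time was left open. For the fluid-free system, Lankeit and Wang \cite{LW} obtained bounded classical solutions if $\mu$ is large in terms of $\chi\|c_0\|_{L^\infty(\Om)}$, and weak solutions for all $\mu>0$.

More is known for scalar sensitivity and $\kappa=\mu=0$. Winkler proved existence and eventual smoothness of weak solutions \cite{W16,W17} and an analogue of Leray's structure theorem \cite{W23}; Fuest \cite{F} showed that the singular times form an $\mathcal H^{1/2}$-null set. The parabolic dimension of the singular set is at most one by \cite{CLWW}. In a half-space, Chen and Yu \cite{CY} recently proved that its one-dimensional parabolic measure vanishes, by a criterion that requires smallness of the dissipation of all three unknowns. Closest to the present article are two papers by Shi, Wang and Yang, who established global classical solvability for large data, with a Stokes fluid in $\R^3$ \cite{SWY1} and without fluid in bounded domains of any dimension \cite{SWY2}. Their bounds hold on finite time intervals; in the fluid-free Cauchy problem they also reach a prescribed time $T$ if $\mu\le\mu_T$.

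These regularity results rest on a cancellation between the derivatives of $\int n\ln n$ and of a weighted Dirichlet integral of $c$, which is lost for matrix-valued $S$. For such sensitivities one has generalized solutions \cite{W15} and classical solutions for small data \cite{CL}.

We will do without this cancellation. Our first theorem supplies the objects of study; suitable weak solutions (Definition \ref{def:weak}) are weak solutions whose \emph{fluid} component satisfies the usual local energy inequality.

\begin{theorem}\label{thm:ex}
Let $d=3$ and assume \eqref{assS} and \eqref{assdata}. Then \eqref{sys} has a suitable weak solution. For $S\equiv\chi\,\mathrm{Id}$, the solution constructed in \cite{L} is suitable.
\end{theorem}

We call $z_0\in\Ombar\times(0,\infty)$ \emph{regular} if $n$, $\na c$ and $u$ are essentially bounded in a relative neighbourhood of $z_0$. The other points form the relatively closed \emph{singular set} $\Sigma$, and $\mathcal T$ denotes its projection onto the time axis. The main result is the following.

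\begin{theorem}\label{thm:main}
Let $d=3$ and assume \eqref{assS} and \eqref{assdata}. Every suitable weak solution of \eqref{sys} has the following properties.

i) A point $z_0=(x_0,t_0)\in\Ombar\times(0,\infty)$ is regular if and only if $u\in L^p$ near $z_0$ for some $p>5$. Moreover, with some $\eta_0>0$ depending on $\Om$ only, $z_0$ is regular if
\begin{equation}\label{ckn}
 \limsup_{r\to0}\frac1r\int_{t_0-r^2}^{t_0+r^2}\int_{\Om\cap B_r(x_0)}|\na u|^2<\eta_0^2.
\end{equation}

ii) The one-dimensional parabolic Hausdorff measure $\mathcal P^1(\Sigma)$ is zero, and $\mathcal H^{1/2}(\mathcal T)=0$. In $\Ombar\times((0,\infty)\setminus\mathcal T)$ the solution is classical.

iii) There are $T>0$ and $\gamma\in(0,1)$ such that $n,c,u\in C^{2+\gamma,1+\frac\gamma2}(\Ombar\times[T,\infty))$, and
\[
 n(\cdot,t)\to\frac\kappa\mu,\qquad c(\cdot,t)\to0,\qquad u(\cdot,t)\to0\qquad\text{in }C^2(\Ombar)\text{ as }t\to\infty.
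\]
If $\kappa>0$, then $n$ and $c$ converge exponentially, and so does $u$ if $\|f(t)\|_{L^2(\Om)}$ decays exponentially.
\end{theorem}

Neither condition in i) involves $n$ or $c$. Accordingly, the waiting time disappears as soon as the fluid is harmless.

\begin{theorem}\label{thm:stokes}
Assume \eqref{assS} and \eqref{assdata}, and consider either

a) $d=3$ and \eqref{sys} without the term $(u\cdot\na)u$, or

b) any $d\ge2$ and the first two equations of \eqref{sys} with $u\equiv0$.

\noindent Then there is a global classical solution which is continuous and bounded in $\Ombar\times[0,\infty)$. Every weak solution is classical for $t>0$ and behaves as in Theorem \ref{thm:main} iii).
\end{theorem}

In particular, the largeness condition on $\mu$ in \cite{LW} is unnecessary. To our knowledge, Theorem \ref{thm:main} i) and ii) and Theorem \ref{thm:stokes} for $d\ge3$ are new already for $S\equiv\chi\,\mathrm{Id}$. Positivity of $\mu$ is essential to our argument, so that we do not recover the results of \cite{SWY1,SWY2,CY} on $\mu=0$.

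The set $\Sigma$ cannot be dropped from Theorem \ref{thm:main}, according to the recent preprints \cite{OAI} and \cite[Cor.~1.3]{LR}. They provide a Navier-Stokes flow with fixed compact support which starts from rest, is driven by a force in $C_c^\infty$ and becomes unbounded in finite time. Scale it to fit into $\Om$ and take $\Phi\equiv0$. By weak-strong uniqueness, the solution built in Section \ref{sec:ex} then has $\Sigma\ne\emptyset$. Our proofs do not use this observation.

The construction of solutions occupies Section \ref{sec:ex}. The heart of the paper is Section \ref{sec:loc}. The first two equations are essentially invariant under $(n,c,u)\mapsto(r^2n,c,ru)(rx,r^2t)$, and the term $-\mu n^2$ yields a bound for $\iint n^2$ which respects this scaling. That bound is large if $\mu$ is small. However, the bounded function $c$ cannot dissipate a fixed amount on many scales around the same point. On a long run of quiet scales the cells disperse, and from there on a superlinear recursion takes over. The idea of looking at the bounded signal through the heat kernel centred at a putative singular point is also central to \cite{SWY1,SWY2}; we need neither their local entropy estimates nor their distinction between points with and without oxygen. In Section \ref{sec:fluid} we adapt the theory of Caffarelli, Kohn and Nirenberg \cite{CKN} and its boundary version \cite{Se,SSS} to a force that is merely square integrable (for the interior case cf.\ \cite{K}). Finally, $\Sigma$ is so small that the functional $\io(n-\frac\kappa\mu\ln n)$ from \cite{L} does not notice it, and this gives the large-time behaviour in Section \ref{sec:asy}.

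\textbf{Notation.} We put $n_*=\frac\kappa\mu$, $M=\|c_0\|_{L^\infty(\Om)}$, $L=S_0(M)$ and $\|\cdot\|_m=\|\cdot\|_{L^m(\Om)}$. We absorb $n_*\Phi$ into the pressure, so that the fluid is driven by
\[
 g=(n-n_*)\na\Phi+f.
\]
Parabolic balls and the maximal operator $\mathsf M$ refer to the metric $\varrho((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$. For $z=(x,t)$ with $x\in\Ombar$ let
\[
 \Om_r(x)=\Om\cap B_r(x),\qquad Q_r(z)=\Om_r(x)\times(t-r^2,t),\qquad Q_r^*(z)=\Om_r(x)\times(t-r^2,t+r^2).
\]
Since $\partial\Om$ is locally a graph with small Lipschitz constant, we can fix $R_0\in(0,1]$ such that each $\Om_r(x)$ with $r\le R_0$ is star-shaped with respect to a ball of radius $\frac r8$. After scaling to $r=1$, the constants in the Sobolev, Poincar\'e and interpolation inequalities on these sets are therefore uniform.

\section{Existence of suitable weak solutions}\label{sec:ex}

We will often use maximal regularity for the Stokes system \cite{GS}: if $s,m\in(1,\infty)$ and $J$ is a bounded interval, then for $F\in L^s(J;L^m(\Om))$ the problem $w_t=\Delta w+\na\pi+F$, $\na\cdot w=0$ with zero initial and boundary values has a unique solution, and
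\begin{equation}\label{maxreg}
 \big\||w_t|+|D^2w|+|\na\pi|\big\|_{L^s(J;L^m(\Om))}\le C(s,m,\Om)\|F\|_{L^s(J;L^m(\Om))}.
\end{equation}
Everything in this section applies to the systems of Theorem \ref{thm:stokes} upon deletion of the absent terms.

\subsection{Approximate solutions}

Let $S_\eps=\rho_\eps(x)\chi_\eps(n)S$, where $\rho_\eps\in C_c^\infty(\Om)$ and $\chi_\eps\in C_c^\infty([0,\frac1\eps))$ take values in $[0,1]$ and tend to $1$ locally uniformly as $\eps\to0$. With $Y_\eps=(1+\eps A)^{-1}$ and $g_\eps=(\nep-n_*)\na\Phi+f$ we consider, similarly to \cite{W16,L,CL},
\begin{equation}\label{epssys}
\begin{aligned}
 n_{\eps t}+\uep\cdot\na\nep&=\Delta\nep-\na\cdot(\nep S_\eps(x,\nep,\cep)\na\cep)+\kappa\nep-\mu\nep^2,\\
 c_{\eps t}+\uep\cdot\na\cep&=\Delta\cep-\nep\cep,\\
 u_{\eps t}+(Y_\eps\uep\cdot\na)\uep&=\Delta\uep+\na P_\eps+g_\eps,\qquad\na\cdot\uep=0,
\end{aligned}
\end{equation}
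with $\partial_\nu\nep=\partial_\nu\cep=0$ and $\uep=0$ on $\partial\Om$, and with initial data $(n_0,c_0,u_0)$.

\begin{lemma}\label{lem:approx}
Problem \eqref{epssys} has a global classical solution with $\nep>0$ for $t>0$ and $0\le\cep\le M$. There are $T_0,\delta,C>0$ independent of $\eps$ such that for $t\le T_0$
\begin{equation}\label{short}
 \|\nep(t)-e^{t\Delta}n_0\|_\infty+\|\cep(t)-e^{t\Delta}c_0\|_{W^{1,q}(\Om)}+\|A^\alpha(\uep(t)-e^{-tA}u_0)\|_2\le Ct^\delta.
\end{equation}
\end{lemma}
\begin{proof}
The usual contraction argument (cf.\ \cite[Lemma 2.1]{L}, \cite{CL}) gives a classical solution which persists as long as $\|\nep\|_\infty+\|\cep\|_{W^{1,q}(\Om)}+\|A^\alpha\uep\|_2$ stays bounded. The maximum principle yields the pointwise bounds and also $\nep\le\max\{\|n_0\|_\infty,\frac1\eps,n_*\}$. On bounded time intervals, semigroup estimates bound the three terms in \eqref{short} by
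\begin{gather*}
 C\int_0^t(t-s)^{-\frac12-\frac d{2q}}\|\nep\|_\infty\big(1+\|\nep\|_\infty+\|\uep\|_\infty+\|\na\cep\|_q\big)ds,\\
 C\int_0^t(t-s)^{-\frac12}\big(\|\nep\|_\infty+\|\uep\|_\infty\|\na\cep\|_q\big)ds,\qquad
 C\int_0^t(t-s)^{-\alpha}\big(1+\|\nep\|_\infty+\|Y_\eps\uep\|_\infty\|A^\alpha\uep\|_2\big)ds,
\end{gather*}
respectively, with $C$ independent of $\eps$. As $\|\uep\|_\infty+\|Y_\eps\uep\|_\infty\le C\|A^\alpha\uep\|_2$, a continuity argument proves \eqref{short}. For fixed $\eps$, the energy identity bounds $\|Y_\eps\uep\|_\infty\le C_\eps\|\uep\|_2$ on bounded intervals. The singular Gronwall lemma then bounds first $\|A^\alpha\uep\|_2$ and then $\|\cep\|_{W^{1,q}(\Om)}$, so that the solution is global.
\end{proof}

\subsection{A priori estimates}

Thanks to the quadratic degradation, the equations can be estimated one after another.

\begin{lemma}\label{lem:apriori}
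For each $T>0$, the following are bounded independently of $\eps$:
\begin{gather*}
 \sup_{(0,T)}\io\big(|\na\cep|^2+|\uep|^2\big),\qquad
 \int_0^T\!\!\io\Big(\nep^2\ln(2+\nep)+|\na\nep|^{\frac43}+|D^2\cep|^2+|\na\uep|^2\Big),\\
 \int_0^T\!\!\io\big(|u_{\eps t}|+|D^2\uep|+|\na P_\eps|\big)^{\frac54}.
\end{gather*}
\end{lemma}
\begin{proof}
From $\frac d{dt}\io\nep=\kappa\io\nep-\mu\io\nep^2$ we obtain a bound for $\nep$, and thus for $g_\eps$, in $L^2(\Om\times(0,T))$. The energy identity then bounds $\uep$ in $L^\infty L^2\cap L^2W^{1,2}$. Hence $\uep$ and $Y_\eps\uep$ are bounded in $L^{10/3}$ and $(Y_\eps\uep\cdot\na)\uep$ is bounded in $L^{5/4}$. Applying \eqref{maxreg} to $\uep-e^{-tA}u_0$ and using $u_0\in D(A^{1/2})$, we obtain the last bound.

Integration by parts in $\io|\na\cep|^2\na\cep\cdot\na\cep$ and elliptic regularity give $\|\na\cep\|_4^2\le CM\|D^2\cep\|_2\le CM\|\Delta\cep\|_2$. Therefore
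\[
 \frac12\frac d{dt}\io|\na\cep|^2+\io|\Delta\cep|^2=\io\nep\cep\Delta\cep-\io\na\cep\cdot(\na\uep\na\cep)\le\frac12\io|\Delta\cep|^2+C\io(\nep^2+|\na\uep|^2).
\]
This proves the claims on $\cep$ and bounds $\na\cep$ in $L^4(\Om\times(0,T))$. Finally, by Young's inequality,
\[
 \frac d{dt}\io\nep\ln\nep+\frac12\io\frac{|\na\nep|^2}{\nep}+\mu\io\nep^2\ln\nep\le C\io(1+\nep^2+|\na\cep|^4),
\]
and $|\na\nep|^{4/3}\le\nep^{-1}|\na\nep|^2+\nep^2$.
\end{proof}

\subsection{The limit. Proof of Theorem \ref{thm:ex}}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{sys} is a triple with $n\ge0$, $0\le c\le M$ and, for all $T>0$,
\begin{gather*}
 n\in L^2(\Om\times(0,T))\cap L^{\frac43}((0,T);W^{1,\frac43}(\Om)),\qquad c\in L^2((0,T);W^{1,2}(\Om)),\\
 u\in L^\infty((0,T);L^2(\Om))\cap L^2((0,T);W^{1,2}_{0,\sigma}(\Om)),
\end{gather*}
such that, with double integrals taken over $\Om\times(0,\infty)$,
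\begin{align}
 -\iint n\varphi_t-\io n_0\varphi(0)&=\iint\big(nu+nS\na c-\na n\big)\cdot\na\varphi+\iint(\kappa n-\mu n^2)\varphi,\label{wn}\\
 -\iint c\varphi_t-\io c_0\varphi(0)&=\iint(cu-\na c)\cdot\na\varphi-\iint nc\varphi,\label{wc}\\
 -\iint u\cdot\psi_t-\io u_0\cdot\psi(0)&=\iint(u\otimes u-\na u):\na\psi+\iint g\cdot\psi\notag
\end{align}
for all $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$ and all solenoidal $\psi\in C_c^\infty(\Om\times[0,\infty);\R^3)$. It is \emph{suitable} if
\begin{equation}\label{lei}
 \io|u(t)|^2\varphi(t)+2\int_0^t\!\!\io|\na u|^2\varphi\le\int_0^t\!\!\io\Big(|u|^2(\varphi_t+\Delta\varphi)+(|u|^2-2P)u\cdot\na\varphi+2g\cdot u\,\varphi\Big)
\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\Ombar\times(0,\infty))$ and a.e.\ $t>0$.
\end{definition}

The pressure in \eqref{lei} is provided by \eqref{maxreg} and uniqueness for the Stokes system: since $(u\cdot\na)u\in L^{5/4}$, every weak solution has $u_t,D^2u,\na P\in L^{5/4}(\Om\times(0,T))$ for all $T>0$.

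\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Lemma \ref{lem:apriori}, $n_{\eps t}$ and $c_{\eps t}$ are bounded in $L^1((0,T);(W^{k,2}(\Om))^*)$ for $k>\frac d2+1$. The Aubin-Lions lemma and the uniform integrability of $\nep^2$ and $|\uep|^3$ yield a sequence $\eps\to0$ along which, on each $\Om\times(0,T)$, we have $(\nep,\cep,\uep)\to(n,c,u)$ a.e.\ and
\[
 \nep\to n,\quad\na\cep\to\na c\quad\text{in }L^2,\qquad \uep\to u\quad\text{in }L^3\cap L^5_tL^2_x,\qquad Y_\eps\uep\to u\quad\text{in }L^3.
\]
We may also assume weak convergence of $\na\nep$ in $L^{4/3}$, of $\na\uep$ in $L^2$, and of $P_\eps$, normalized to mean zero, in $L^{5/4}_tL^2_x$, because $W^{1,5/4}(\Om)\subset L^2(\Om)$. This suffices to pass to the limit in the weak formulations. The approximations satisfy \eqref{lei} with equality, with $|\uep|^2Y_\eps\uep$ in place of $|u|^2u$. The right-hand side converges and the left-hand side is lower semicontinuous for a.e.\ $t$, which proves \eqref{lei}.

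This last step used only the third equation of \eqref{epssys} and $\nep\to n$ in $L^2$. Both are available for the approximations in \cite{L}.
\end{proof}

\section{Local boundedness of $n$ and $\na c$}\label{sec:loc}

In this section $d\ge2$ is arbitrary, and $u$ need not solve any equation.

\begin{proposition}\label{prop:loc}
Let $p\in(d+2,\infty)$, $R\in(0,R_0]$, $z_0=(x_0,t_0)\in\Ombar\times(R^2,\infty)$ and $U=\Om\times(t_0-R^2,t_0)$. Let $u\in L^2((t_0-R^2,t_0);L^2_\sigma(\Om))$, and let $n$, $c$ be as in Definition \ref{def:weak} and satisfy \eqref{wn}, \eqref{wc} for $\varphi\in C_c^\infty(\Ombar\times(t_0-R^2,t_0))$. If
\[
 \|n\|_{L^2(U)}+\|\na c\|_{L^2(U)}+\|u\|_{L^2(U)}+\|u\|_{L^p(Q_R(z_0))}\le K,
\]
then $n+|\na c|\le C$ a.e.\ in $Q_{R/2}(z_0)$, where $C=C(\Om,\kappa,\mu,L,M,p,R,K)$.
\end{proposition}

Throughout the section these hypotheses are in force. Constants depend only on the listed quantities, on exponents and on radii $R'<R$, and $Q_{R'}$ means $Q_{R'}(z_0)$. We abbreviate
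\[
 \sigma=1-\frac{d+2}p\in(0,1),\qquad H_1=n(1+|u|+|\na c|),\qquad H_2=1+n+|u||\na c|,
\]
and note that $H_1$ and $H_2$ are bounded in $L^1(U)$.

\subsection{Potential estimates}

We recall two standard facts on smooth bounded domains; proofs can be found, e.g., in \cite[Lemmas 2.1 and 2.2]{SWY2}. First, the Neumann heat kernel $G$ is nonnegative and symmetric and, after decreasing $R_0$, satisfies
\begin{align}
 G(x,y,t)+\sqrt t\,|\na_xG(x,y,t)|&\le Ct^{-\frac d2}e^{-\frac{|x-y|^2}{Ct}}&&\text{for }0<t\le1,\label{Gup}\\
 G(x,y,t)&\ge C(\delta)^{-1}r^{-d}&&\text{for }|x-y|\le r\le R_0,\ \delta r^2\le t\le r^2\label{Glow}
\end{align}
for each $\delta\in(0,1)$. Second, for $x\in\Ombar$ and $2r\le R_0$ there is a smooth $\zeta\colon\Ombar\to[0,1]$ supported in $B_{2r}(x)$ with
\begin{equation}\label{cutoff}
 \zeta=1\text{ in }\Om_r(x),\qquad\partial_\nu\zeta=0\text{ on }\partial\Om,\qquad r|\na\zeta|+r^2|D^2\zeta|\le C.
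\end{equation}
For $h\in L^1(U)$ and $z=(x,t)\in U$ we put
\[
 Ih(z)=\iint_{U\cap\{s<t\}}\varrho(z,(y,s))^{-d-1}|h(y,s)|\,dy\,ds.
\]

\begin{lemma}\label{lem:pot}
For $R'<R$ and a.e.\ $z=(x,t)\in Q_{R'}$ we have
\begin{gather}
 n(z)\le C\,IH_1(z),\qquad|\na c(z)|\le C\,IH_2(z),\label{pot}\\
 \iint_{Q_{R'}\cap\{s<t\}}G(x,y,t-s)|\na c(y,s)|^2\,dy\,ds\le C.\label{budget}
\end{gather}
\end{lemma}
\begin{proof}
Let $\xi=\xi(t)\in[0,1]$ be smooth, vanish near $t_0-R^2$ and equal $1$ for $t\ge t_0-R'^2$. Suppose that $w_t=\na\cdot(\na w-F)+h$ holds weakly with no-flux boundary conditions, where $w,\na w,F,h\in L^1(U)$. Testing with $\xi$ times solutions of the backward Neumann heat equation with sources in $C_c^\infty(U)$, we find that a.e.
\begin{equation}\label{duhamel}
 (\xi w)(x,t)=\iint_{U\cap\{s<t\}}\big(\na_yG(x,y,t-s)\cdot\xi F+G(x,y,t-s)(\xi h+\xi'w)\big)\,dy\,ds.
\end{equation}
By \eqref{Gup}, $G\le C\varrho^{-d}$ and $G+|\na_xG|+|\na_yG|\le C\varrho^{-d-1}$. We obtain \eqref{pot} by taking $w=n$ and discarding $-\mu n^2$, and by taking $w=c$, $F=0$ and differentiating.

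Since $c_t\in L^2_t(W^{1,2}(\Om))^*$, we may test \eqref{wc} with $2c\varphi$. Thus, weakly and with no-flux conditions,
\begin{equation}\label{csq}
 (c^2)_t-\Delta c^2=-2|\na c|^2-2cu\cdot\na c-2nc^2\le-|\na c|^2+M^2|u|^2.
\end{equation}
By \eqref{duhamel} for $w=c^2\ge0$, the integral in \eqref{budget} is at most $C+M^2\iint_{U\cap\{s<t\}}G|u|^2$. Outside $Q_R$ the kernel is bounded. Inside $Q_R$ we use H\"older's inequality, noting that $\varrho(z,\cdot)^{-d}$ is bounded in $L^{p/(p-2)}(U)$ because $p>d+2$.
\end{proof}

We will measure these potentials in Morrey classes. For $m\ge1$ and $\lambda>0$ we write $h\in\calM(m,\lambda)$ if for every $R'<R$
\[
 \iint_{\calB\cap Q_{R'}}|h|^m\le Cr^{d+2-m\lambda}\qquad\text{for all parabolic balls $\calB$ of radius }r\le1,
\]
with a constant of the kind agreed on above. By a covering argument it is enough to check that
\[
 [h]_{m,r}:=\Big(r^{-d-2}\iint_{Q_r(z)}|h|^m\Big)^{\frac1m}\le Cr^{-\lambda}
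\]
for a dense set of $z\in Q_{R'}$ and all $r\le\frac18(R-R')$. The classes grow as $m$ decreases or $\lambda$ increases, and in products the values of $\frac1m$ and of $\lambda$ add up. By hypothesis, $u\in\calM(p,1-\sigma)$. The next lemma is a parabolic form of a theorem of Adams \cite{A}, proved by Hedberg's method \cite{H}.

\begin{lemma}\label{lem:adams}
Let $m>1$, $h\in\calM(m,\lambda)$ and $\|h\|_{L^1(U)}\le C$. If $\lambda>1$, then $Ih\in\calM(\frac{m\lambda}{\lambda-1},\lambda-1)$. If $\lambda<1$, then $Ih\le C$ in each $Q_{R'}$.
\end{lemma}
\begin{proof}
For $R'<R''<R$, the part of $h$ outside $Q_{R''}$ contributes a bounded function on $Q_{R'}$; so let $h$ vanish there. The shell $\frac r2\le\varrho<r$ around $z$ contributes at most $C\min\{r\,\mathsf Mh(z),r^{1-\lambda}\}$ to $Ih(z)$. Summing over dyadic $r\le4$ settles the case $\lambda<1$ and gives $Ih\le C(\mathsf Mh)^{1-1/\lambda}$ if $\lambda>1$. Given a ball $\calB$ of radius $r$, we apply this to $h_1=h\one_{2\calB}$. By the maximal theorem,
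\[
 \iint_{\calB\cap Q_{R'}}(Ih_1)^{\frac{m\lambda}{\lambda-1}}\le C\iint|h_1|^m\le Cr^{d+2-m\lambda},
\]
while $I(h-h_1)\le Cr^{1-\lambda}$ in $\calB$.
\end{proof}

\subsection{Scale-invariant bounds}

The following lemma is the only place in this section where we need $\mu>0$.

\begin{lemma}\label{lem:crit}
We have $n\in\calM(2,2)$ and $\na c\in\calM(4,1)$. If $2r\le R$ and $Q_{2r}(z)\subset Q_R$, then
\begin{equation}\label{logistic}
 r^4[n]_{2,r}^2\le Cr^2[n]_{1,2r}+Cr^3[H_1]_{1,2r}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi$ be the product of $\zeta$ from \eqref{cutoff} and a temporal cut-off, so that $\phi=1$ in $Q_r(z)$, $\phi=0$ near the bottom of $Q_{2r}(z)$ and $|\phi_t|\le Cr^{-2}$. We test \eqref{csq} and \eqref{wn} with $\phi^4$. More precisely, we insert a nonincreasing cut-off at the top of the cylinder, whose derivative contributes with a favourable sign, and let it tend to $1$. We obtain
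\begin{align*}
 \iint_{Q_r(z)}|\na c|^2&\le Cr^d+C\iint_{Q_{2r}(z)}|u|^2\le Cr^d,\\
 \mu\iint_{Q_{2r}(z)}n^2\phi^4&\le C\iint_{Q_{2r}(z)}n\phi^2\Big(\frac1{r^2}+\frac{|u|+|\na c|}r\Big).
\end{align*}
The first line shows $\na c\in\calM(2,1)$. The second gives \eqref{logistic} and, by Young's inequality,
\[
 \iint_{Q_r(z)}n^2\le Cr^{d-2}+Cr^{-2}\iint_{Q_{2r}(z)}(|u|^2+|\na c|^2),
\]
whence $n\in\calM(2,2)$. If $\na c\in\calM(m,1)$ for some $m\ge2$, then $H_2\in\calM(s,2)$ with $\frac1s=\max\{\frac12,\frac1p+\frac1m\}<1$. By \eqref{pot} and Lemma \ref{lem:adams}, $\na c\in\calM(2s,1)$. As $p>4$, the iteration $\frac1m\mapsto\max\{\frac14,\frac12(\frac1p+\frac1m)\}$ leads from $\frac12$ to $\frac14$ in finitely many steps.
\end{proof}

\subsection{Decay on small scales}

We now gain a power of $r$. Fix $R'<R$ and a point $z=(x,t)\in Q_{R'}$ at which \eqref{budget} holds with $\frac12(R+R')$ in place of $R'$. With $r_k=2^{-k-3}(R-R')$, $k\ge0$, and all cylinders based at $z$, define $a_k,b_k\ge0$ by
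\[
 a_k^2=r_k^2[n]_{1,r_k}+r_k^4[n]_{2,r_k}^2,\qquad b_k=r_k[\na c]_{2,r_k}+2^{-\sigma k}.
\]
By Lemma \ref{lem:crit}, $a_k+b_k\le C$. No constant below depends on $z$.

\begin{lemma}\label{lem:rec}
For all $k\ge0$,
\begin{align}
 a_k^2&\le C4^{-k}+C\sum_{j<k}4^{j-k}a_jb_j,\label{reca}\\
 b_k&\le C2^{-\sigma k}+C\sum_{j<k}2^{j-k}a_j^{1+\frac2p}.\label{recb}
\end{align}
\end{lemma}
\begin{proof}
If $1\le s\le m$, $\frac1s-\frac1m<\frac1{d+2}$ and $k\ge1$, then
\begin{equation}\label{tail}
 [Ih]_{m,r_k}\le C\|h\|_{L^1(U)}+C\sum_{j<k}r_j[h]_{s,r_j}.
\end{equation}
Indeed, by Young's convolution inequality the part of $h$ in $Q_{r_{k-1}}(z)$ contributes at most $Cr_{k-1}[h]_{s,r_{k-1}}$. Seen from $Q_{r_k}(z)$, the kernel is at most $Cr_j^{-d-1}$ on $Q_{r_j}(z)\setminus Q_{r_{j+1}}(z)$ for $j\le k-2$, and at most $C$ outside $Q_{r_0}(z)$. Times later than $t$ do not enter.

For the assertions we may assume $k\ge2$. By the Cauchy-Schwarz inequality and $r_j[1+|u|]_{2,r_j}\le C2^{-\sigma j}$ we have $r_j^3[H_1]_{1,r_j}\le Ca_jb_j$. Thus \eqref{pot} and \eqref{tail} with $s=m=1$ bound $r_k^2[n]_{1,r_k}$ and $r_{k-1}^2[n]_{1,r_{k-1}}$ by the right-hand side of \eqref{reca}. Together with \eqref{logistic}, this proves \eqref{reca}.

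Next we use \eqref{pot} and \eqref{tail} with $m=2$ and $\frac1s=\frac12+\frac1p$ to get
\[
 r_k[\na c]_{2,r_k}\le C2^{-k}+C\sum_{j<k}2^{j-k}r_j^2[H_2]_{s,r_j}.
\]
Applying $y^s\le y+y^2$ to $y=r_j^2n$, we see that $r_j^2[n]_{s,r_j}\le a_j^{2/s}=a_j^{1+2/p}$. Furthermore,
\[
 r_j^2[1+|u||\na c|]_{s,r_j}\le Cr_j^2+r_j[u]_{p,r_j}\,r_j[\na c]_{2,r_j}\le C2^{-\sigma j}.
\]
Since $\sigma<1$, \eqref{recb} follows.
\end{proof}

This recursion is superlinear, but it needs a small value to start from. That is supplied by \eqref{budget}. Let us call a sequence $(y_k)$ \emph{small on average} if $0\le y_k\le C$ and if for each $\eta>0$ there is $C(\eta)$ with
\[
 \sum_{k<N}y_k\le\eta N+C(\eta)\qquad\text{for all }N\ge1.
\]
This property is preserved by sums and by convolution with a decaying geometric sequence. It is also preserved by positive powers, because $y^s\le\eta+C(\eta,s)y$ for bounded $y\ge0$.

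\begin{lemma}\label{lem:avg}
The sequences $(a_k)$ and $(b_k)$ are small on average.
\end{lemma}
\begin{proof}
Let $\delta\in(0,1)$ and $E_k=\Om_{r_k}(x)\times(t-r_k^2,t-\delta r_k^2)$. No point lies in more than $C(\delta)$ of these sets, so that \eqref{Glow} and \eqref{budget} imply
\[
 \sum_{k\ge0}r_k^{-d}\iint_{E_k}|\na c|^2\le C(\delta).
\]
On the remaining thin slices we use $\na c\in\calM(4,1)$:
\[
 r_k^{-d}\iint_{Q_{r_k}(z)\setminus E_k}|\na c|^2\le Cr_k^{-d}(\delta r_k^{d+2})^{\frac12}(r_k^{d-2})^{\frac12}=C\delta^{\frac12},
\]
with $C$ independent of $\delta$. Hence $\sum_{k<N}b_k^2\le C\delta^{1/2}N+C(\delta)$, and $(b_k)$ is small on average. By \eqref{reca} and $a_j\le C$, so is $(a_k)$.
\end{proof}

\begin{lemma}\label{lem:decay}
There is $\gamma\in(0,\sigma)$ such that $n\in\calM(2,2-\gamma)$.
\end{lemma}
\begin{proof}
Let $\tau=\frac p{p+1}$, $\omega=\frac1{2p}$, $\vartheta=2^{-\sigma\tau}$ and
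\[
 w_k=a_k+b_k^\tau,\qquad T_k=\vartheta^k+\sum_{j<k}\vartheta^{k-j}w_j^{1+\omega}.
\]
We have $(a_jb_j)^{1/2}\le w_j^{1+\omega}$. Since $\tau(1+\frac2p)=1+\frac1{p+1}\ge1+\omega$ and $w_j\le C$, also $a_j^{\tau(1+2/p)}\le Cw_j^{1+\omega}$. Raising \eqref{reca} to the power $\frac12$ and \eqref{recb} to the power $\tau$, we therefore obtain $w_k\le CT_k$, and consequently
\[
 T_{k+1}=\vartheta\,(T_k+w_k^{1+\omega})\le\vartheta\,(1+C_1T_k^\omega)\,T_k.
\]
Choose $\eta>0$ with $1+C_1\eta^\omega\le\vartheta^{-1/2}$. By Lemma \ref{lem:avg}, $(T_k)$ is small on average, so that $T_{k_0}\le\eta$ for some $k_0\le C$. By induction, $T_{k+1}\le\vartheta^{1/2}T_k$ for all $k\ge k_0$. Thus $a_k\le C\vartheta^{k/2}$ for all $k$. As this holds for a.e.\ $z\in Q_{R'}$, the claim follows with $\gamma=\frac{\sigma\tau}2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
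We decrease $\gamma$ so that it is irrational, and we repeatedly combine \eqref{pot} with Lemma \ref{lem:adams}. Since $u\in\calM(4,1-\gamma)$, Lemmas \ref{lem:crit} and \ref{lem:decay} give $H_2\in\calM(2,2-\gamma)$, and hence $\na c\in\calM(4,1-\gamma)$.

If $n\in\calM(2,\lambda)$ with $\lambda\in(0,2]$, then $H_1\in\calM(\frac43,\lambda+1-\gamma)$. For $\lambda>\gamma$ this implies $n\in\calM(2,\lambda-\gamma)$, because $\frac43\cdot\frac{\lambda+1-\gamma}{\lambda-\gamma}\ge2$. For $\lambda<\gamma$ it implies $n\le C$ in every $Q_{R'}$. Starting from $\lambda=2$, we arrive at the second case after finitely many steps.

Now if $\na c\in\calM(4,\lambda)$ with $\lambda\in(0,1]$, then $H_2\in\calM(2,\lambda+1-\gamma)$. Hence $\na c\in\calM(4,\lambda-\gamma)$ if $\lambda>\gamma$, and $|\na c|\le C$ in every $Q_{R'}$ if $\lambda<\gamma$. Again finitely many steps suffice.
\end{proof}

\section{The singular set}\label{sec:fluid}

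We return to $d=3$ and fix a suitable weak solution. All cylinders $Q_r^*(z)$, $z=(x,t)$, are understood to satisfy $x\in\Ombar$, $r\le R_0$ and $r^2<t$.

\subsection{A local estimate for the Stokes system}

Estimates of the following kind underlie \cite{Se,SSS}; we include a proof which treats interior and boundary points alike. For a fixed centre $z$ let
\[
 N_m(v,\pi;r)=\big\||v_t|+|D^2v|+|\na\pi|+r^{-2}|v|\big\|_{L^{5/4}_tL^m_x(Q_r^*)},\qquad N=N_{5/4}.
\]

\begin{lemma}\label{lem:stokes}
Let $N(v,\pi;r)<\infty$, let $v_t=\Delta v+\na\pi$ and $\na\cdot v=0$ in $Q_r^*$, and let $v=0$ on $\partial\Om\cap B_r(x)$. Then, with $C=C(\Om)$,
\[
 N(v,\pi;\theta r)\le C\theta^{\frac85}N(v,\pi;r)\quad\text{for }0<\theta\le\tfrac14,\qquad \|v\|_{L^\infty(Q^*_{r/8})}\le Cr^{-2}N(v,\pi;r).
\]
\end{lemma}
\begin{proof}
Since \eqref{maxreg} is invariant under scaling, we may rescale to $r=1$. We first show that
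\begin{equation}\label{gain}
 N_\ell(v,\pi;\tfrac12)\le CN_m(v,\pi;1)\qquad\text{if }1<m\le\ell<\infty,\quad\tfrac1m-\tfrac1\ell\le\tfrac13.
\end{equation}
Normalize $\pi$ to have mean zero on $\Om_1$, and let $\zeta\in C_c^\infty(B_1(x)\times(t-1,t+1))$ equal $1$ on $Q^*_{1/2}$. For a.e.\ time, $\na\zeta\cdot v=\na\cdot(\zeta v)$ belongs to $W_0^{1,\ell}(\Om_1)$ and has mean zero. Bogovskii's right inverse of the divergence maps functions of mean zero in $W_0^{k,s}(\Om_1)$ to $W_0^{k+1,s}(\Om_1)$ for $k\in\{0,1\}$ and $1<s<\infty$, with uniform bounds for our star-shaped domains \cite[Sec.~III.3]{Ga}. Let $W$ be the image of $\na\zeta\cdot v$, extended by zero. By Sobolev's inequality, with norms on $\Om_1$,
\[
 \|W_t\|_{L^\ell}\le C\|\na W_t\|_{L^m}\le C\big\||v_t|+|v|\big\|_{L^m},\qquad\|D^2W\|_{L^\ell}\le C\|v\|_{W^{1,\ell}}\le C\|v\|_{W^{2,m}},
\]
and $\|\pi\|_{L^\ell}\le C\|\na\pi\|_{L^m}$. The field $V=\zeta v-W$ is solenoidal in the whole domain, has zero initial and boundary values, and solves
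\[
 V_t-\Delta V-\na(\zeta\pi)=(\zeta_t-\Delta\zeta)v-2(\na\zeta\cdot\na)v-\pi\na\zeta-W_t+\Delta W.
\]
The right-hand side is bounded in $L^{5/4}_tL^\ell_x$ by $CN_m(v,\pi;1)$. As $v=V+W$ in $Q^*_{1/2}$, \eqref{maxreg} and uniqueness yield \eqref{gain}.

We apply \eqref{gain} on successively halved cylinders along the exponents $\frac54,\frac{15}7,\frac{15}2,8$ and find that $N_{15/2}(v,\pi;\frac14)+N_8(v,\pi;\frac18)\le CN(v,\pi;1)$. The first term also controls $v$ in $L^\infty_tL^{15/2}_x(Q^*_{1/4})$. On $Q_\theta^*$, H\"older's inequality thus produces the factor $\theta^2$ for $v_t$, $D^2v$ and $\na\pi$, and the factor $\theta^{-2}\theta^{8/5}\theta^2$ for $\theta^{-2}v$. The second term controls $v$ in $L^\infty$, because the trace space $B^{2/5}_{8,5/4}$ of $W^{1,5/4}_tL^8_x\cap L^{5/4}_tW^{2,8}_x$ embeds into $L^\infty$.
\end{proof}

\subsection{Regularity criteria in terms of $u$}

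\begin{lemma}\label{lem:serrin}
Let $p\in(5,\infty)$ and $\|u\|_{L^p(Q_r^*(z_0))}\le K$. Let $K$ also bound the norms of $n,\na c,u,\na u$ in $L^2$ and of $u_t,D^2u,\na P$ in $L^{5/4}$ over $\Om\times(t_0-r^2,t_0+r^2)$. Then there are $\rho=\rho(p,r)>0$ and $C=C(p,r,K)$, independent of $z_0$, such that $n+|\na c|+|u|\le C$ a.e.\ in $Q_\rho^*(z_0)$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:loc}, applied in $Q_r(x_0,t_0+\frac{r^2}8)$, bounds $n$, $\na c$ and hence $g$ in $Q^*_{r/4}(z_0)$. Suppose that $u$ is bounded in $L^m(Q^*_\rho(z_0))$ for some $\rho\le\frac r4$ and $m\in(5,\infty)$. Let $\zeta\in C_c^\infty(B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2))$ equal $1$ on $Q^*_{\rho/2}(z_0)$, and let $w$ be the solution from \eqref{maxreg} for $F=\zeta g-\na\cdot(\zeta u\otimes u)\in L^{5/4}$. By Lemma \ref{lem:stokes}, $u-w$ is bounded in $Q^*_{\rho/16}(z_0)$. For $\ell\in[m,\infty]$, the smoothing estimates for the Stokes semigroup give
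\[
 \|w(t)\|_\ell\le C+C\int_{t_0-\rho^2}^t(t-s)^{-\frac12-\frac32(\frac2m-\frac1\ell)}\|(\zeta u\otimes u)(s)\|_{m/2}\,ds.
\]
By Young's inequality in time, $w$ is bounded in $L^\ell$ in space-time if $\frac2m-\frac1\ell<\frac15$. Writing $\frac1m=\frac15-\delta$, we may take $\frac1\ell=\max\{0,\frac15-\frac32\delta\}$. Finitely many repetitions lead to $\ell=\infty$.
\end{proof}

To verify the hypothesis of this lemma, we use the scale-invariant quantities
\begin{align*}
 D(z,r)&=r^{-\frac12}\|\na u\|_{L^2(Q_r^*(z))},& E(z,r)&=r^{-\frac12}\|u\|_{L^\infty_tL^2_x(Q_r^*(z))}+D(z,r),\\
 X(z,r)&=r^{-1}N(u,P;r),&\Gamma(z,r)&=r^{\frac12}\|g\|_{L^2(Q_r^*(z))}.
\end{align*}

\begin{lemma}\label{lem:Z}
There are $\theta\in(0,\frac14]$ and $\eta_0>0$, depending only on $\Om$, such that $Z=\max\{X+\theta^3E,\ \Gamma/\eta_0\}$ satisfies
\[
 Z(z,\theta r)\le\theta^{\frac12}Z(z,r)\qquad\text{whenever }D(z,r)\le\eta_0.
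\]
\end{lemma}
\begin{proof}
We omit $z$, and we omit the radius if it is $r$. From $\|u\|_{L^{10/3}(Q_r^*)}\le Cr^{1/2}E$ and H\"older's inequality,
\[
 r^{-1}\big\||u||\na u|+|g|\big\|_{L^{5/4}(Q_r^*)}\le C(ED+\Gamma).
\]
Let $(w,\pi)$ be the solution from \eqref{maxreg} on $(t-r^2,t+r^2)$ for $F=(g-(u\cdot\na)u)\one_{Q_r^*}$. As $w$ vanishes initially, $w_t$ controls $r^{-2}w$, and so $r^{-1}N(w,\pi;r)\le C(ED+\Gamma)$. Lemma \ref{lem:stokes} applies to $(u-w,P-\pi)$ and gives
\begin{equation}\label{X}
 X(\theta r)\le C\theta^{\frac35}X+C\theta^{-3}(ED+\Gamma).
\end{equation}
Next we use \eqref{lei} with a standard cut-off between $Q^*_{r/2}$ and $Q_r^*$. Since $\io u\cdot\na\varphi=0$, we may subtract from $|u|^2-2P$ its mean over $\Om_r$. In each term on the right we estimate one factor $u$ in $L^\infty_tL^2_x$ and the rest in $L^1_tL^2_x$. By $W^{1,5/4}\subset L^2$ and Poincar\'e's inequality we arrive at $E(\frac r2)^2\le CE(X+ED+\Gamma)$. Because $E(\theta r)\le\theta^{-1/2}E(\frac r2)$, it follows that
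\begin{equation}\label{E}
 E(\theta r)\le\theta E+C\theta^{-2}(X+ED+\Gamma).
\end{equation}
For $Z_0=X+\theta^3E$, \eqref{X} and \eqref{E} yield
\[
 Z_0(\theta r)\le C_0\theta^{\frac35}Z_0+C_0\theta^{-6}(DZ_0+\Gamma)
\]
with $C_0=C_0(\Om)$. We fix $\theta$ with $C_0\theta^{3/5}\le\frac14\theta^{1/2}$ and put $\eta_0=\theta^{13/2}/(4C_0)$. Then $D\le\eta_0$ implies $Z_0(\theta r)\le\frac34\theta^{1/2}Z$, and $\Gamma(\theta r)\le\theta^{1/2}\Gamma$ holds trivially.
\end{proof}

\begin{lemma}\label{lem:L6}
If $Z(z_0,r)\le\frac18\theta^3\eta_0$, then $\|u\|_{L^6(Q^*_{r/2}(z_0))}\le C(r,\Om)$.
\end{lemma}
\begin{proof}
Whenever $Q_\rho^*(z)\subset Q^*_{\rho'}(z')$, we have $Z(z,\rho)\le(\rho'/\rho)^3Z(z',\rho')$. Hence $Z(z,\frac r2)\le\theta^3\eta_0$ for all $z\in Q^*_{r/2}(z_0)$. Since $D\le\theta^{-3}Z$, Lemma \ref{lem:Z} can be iterated and gives $Z(z,\rho)\le C\rho^{1/2}$ for $\rho\le\frac r2$. In particular, the mean of $|u|$ over $Q_\rho^*(z)$ is at most $C\rho^{-1/2}$.

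Let $h_1=\mathsf M(|\na u|\one_{Q_r^*(z_0)})$ and $h_2=\mathsf M(|u_t|\one_{Q_r^*(z_0)})$, which are bounded in $L^2$ and $L^{5/4}$, respectively. Comparing the means of $u$ over the sets $Q^*_{2^{-k}\rho}(z)$ by Poincar\'e's inequality, we find at Lebesgue points
\[
 |u(z)|\le C\big(\rho^{-\frac12}+\rho h_1(z)+\rho^2h_2(z)\big)\qquad\text{for all }\rho\le\tfrac r2.
\]
We choose $\rho=\Lambda(z)^{-2}$, where $\Lambda=(\frac r2)^{-1/2}+h_1^{1/3}+h_2^{1/5}$. Then $|u|\le C\Lambda$, and $\Lambda$ is bounded in $L^6(Q^*_{r/2}(z_0))$.
\end{proof}

\begin{lemma}\label{lem:sigma}
Condition \eqref{ckn} implies that $z_0$ is regular. Moreover, $\mathcal P^1(\Sigma)=0$ and $\mathcal H^{1/2}(\mathcal T)=0$.
\end{lemma}
\begin{proof}
Under \eqref{ckn}, Lemma \ref{lem:Z} shows $Z(z_0,\theta^kr)\to0$ as $k\to\infty$ for small $r$, so that Lemmas \ref{lem:L6} and \ref{lem:serrin} apply. Since $|\na u|^2$ is locally integrable, the points violating \eqref{ckn} form a $\mathcal P^1$-null set by Vitali's covering lemma, as in \cite[Sec.~6]{CKN}. A parabolic ball of radius $r$ projects onto a time interval of length $2r^2$, which gives the last claim.
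\end{proof}

\subsection{From boundedness to smoothness}

\begin{lemma}\label{lem:smooth}
There is $\gamma\in(0,1)$ with the following property. If $n+|\na c|+|u|\le K$ in $\Om\times(t_1,t_2)$ and $\|\na u\|_{L^2(\Om\times(t_1,t_2))}\le K$, then for each $\tau\in(0,t_2-t_1)$ the norms of $n$, $c$ and $u$ in $C^{2+\gamma,1+\frac\gamma2}(\Ombar\times[t_1+\tau,t_2])$ are at most $C(K,\tau,t_2-t_1)$.
\end{lemma}
\begin{proof}
This is linear theory. In each step we multiply by a temporal cut-off vanishing near the current initial time, and we decrease $\gamma$ if necessary.

By \eqref{maxreg} and $\|\na u\|_{2m}^2\le C\|u\|_\infty\|u\|_{W^{2,m}(\Om)}$, we successively bound $u$ in $W^{2,1}_m$ for $m=2,4,8,\dots$. The same bounds hold for $c$, as $c_t-\Delta c$ is bounded. Thus $u,\na u,c,\na c$ are bounded in $C^{\gamma,\frac\gamma2}$. So is $n$, which solves the heat equation with a bounded source and the bounded additional flux $n(u+S\na c)$ under no-flux conditions \cite[Ch.~VI]{Li}. Schauder estimates for the heat equation \cite[Thm.~IV.5.3]{LSU} and the Stokes system \cite{So} now give the claim for $c$ and $u$.

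The additional flux being H\"older continuous, the gradient estimate for conormal problems \cite{Li87} bounds $n$ in $C^{1+\gamma,\frac{1+\gamma}2}$. As $S\in C^2$, the field $nS\na c$ is bounded in this space as well. Hence \cite[Thm.~IV.5.3]{LSU} applies to $n$ with the Neumann datum $nS\na c\cdot\nu$.
\end{proof}

\section{Eventual smoothness and convergence}\label{sec:asy}

We keep the suitable weak solution fixed, and constants may now depend on it. Testing \eqref{wn}, \eqref{wc} and the identity in \eqref{csq} with functions of time only, we see that $\io n$ is absolutely continuous with initial value $\io n_0$, that $\io c$ is nonincreasing, and that
\begin{equation}\label{basic}
 \frac d{dt}\io n=\kappa\io n-\mu\io n^2,\qquad\int_0^\infty\!\!\io\big(nc+|\na c|^2\big)<\infty.
\end{equation}
Since $\Ombar$ is compact, $\mathcal T$ is relatively closed in $(0,\infty)$, and by Lemma \ref{lem:smooth} the solution is classical at all other positive times.

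\subsection{The bacterial population}

In \cite[Sec.~3.1]{L}, the evolution of $\io\ln n$ is computed for approximate solutions. The smallness of $\Sigma$ allows us to do without them.

\begin{lemma}\label{lem:log}
We have $\int_0^\infty\!\io(n-n_*)^2<\infty$ and $\int_0^\infty\!\io n=\infty$.
\end{lemma}
\begin{proof}
For small times $\io n>0$. By the strong maximum principle and Hopf's lemma, there is therefore $t_1\in(0,\infty)\setminus\mathcal T$ with $n(t_1)>0$ in $\Ombar$. Let $t_2>t_1$, $t_2\notin\mathcal T$, and let $\eta>0$ be small. By Lemma \ref{lem:sigma}, the compact set $\Sigma\cap(\Ombar\times[t_1,t_2])$ is covered by finitely many parabolic balls, each of which meets it, with radii satisfying $\sum r_i<\eta$. Taking the minimum of cut-offs for these balls, we get a Lipschitz function $\psi$ with values in $[0,1]$ which vanishes near this set, equals $1$ near $t=t_1$ and $t=t_2$, and satisfies
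\[
 |\{\psi\ne1\}|+\iint\big(|\na\psi|^4+|\psi_t|^2\big)\le C\eta.
\]
If $\phi$ is a smooth cut-off supported away from $\Sigma$ with $\partial_\nu\phi=0$, then $\phi n$ solves a no-flux problem for the heat equation with bounded source and bounded additional flux. By \eqref{duhamel} it coincides with the energy solution. Thus $\na n$ is locally square integrable off $\Sigma$, and for $\delta>0$ we may test \eqref{wn} with $\frac{\psi^2}{n+\delta}$. With $w=\ln(n+\delta)$ and integrals over $\Om\times(t_1,t_2)$,
\begin{align*}
 \io w(t_2)-\io w(t_1)={}&\iint w\,(\partial_t+u\cdot\na)\psi^2+\iint\psi^2\frac{n(\kappa-\mu n)}{n+\delta}\\
 &+\iint\Big(\psi\na w-\frac{\psi n}{n+\delta}S\na c\Big)\cdot(\psi\na w-2\na\psi).
\end{align*}
The last integrand is at least $-\frac{L^2}2|\na c|^2-2|\na\psi|^2$. As $w\in L^4$ and $u\in L^2$, all terms with derivatives of $\psi$ in the resulting inequality vanish as $\eta\to0$. Hence
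\[
 \io\ln(n(t_2)+\delta)\ge\io\ln n(t_1)-\frac{L^2}2\iint|\na c|^2+\iint\frac{n(\kappa-\mu n)}{n+\delta}.
\]
Letting $\delta\to0$ first shows that $n(t_2)>0$ a.e.\ for every such $t_2$. Then dominated convergence and \eqref{basic} give
\begin{equation}\label{logn}
 \io\ln n(t_2)\ge-C+\int_{t_1}^{t_2}\!\!\io(\kappa-\mu n)
\end{equation}
with $C$ independent of $t_2$. In combination with the mass balance in \eqref{basic}, we obtain
\[
 \io\big(n-n_*\ln n\big)(t_2)+\mu\int_{t_1}^{t_2}\!\!\io(n-n_*)^2\le C.
\]
The first claim follows because $s\mapsto s-n_*\ln s$ is bounded below. If $\int_0^\infty\!\io n$ were finite, \eqref{logn} and Jensen's inequality would bound $\io n(t_2)$ below by a positive constant for a.e.\ $t_2>t_1$, a contradiction.
\end{proof}

\subsection{Eventual smoothness}

\begin{lemma}\label{lem:ev}
There is $T>0$ such that $n$, $c$ and $u$ have finite norms in $C^{2+\gamma,1+\frac\gamma2}(\Ombar\times[T,\infty))$. Moreover, $\int_0^\infty\!\io|u|^2<\infty$.
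\end{lemma}
\begin{proof}
By Lemma \ref{lem:log} and \eqref{assdata}, we have $g\in L^2((0,\infty);L^{6/5}(\Om))$ and $\|g\|_{L^2(\Om\times(t-3,t+3))}\to0$ as $t\to\infty$. We use \eqref{lei} with a spatially constant $\varphi$ which rises from $0$ to $1$ on a time interval of length one. Since $2\io g\cdot u\le\|\na u\|_2^2+C\|g\|_{6/5}^2$, this shows that $\na u$, and hence $u$, belongs to $L^2(\Om\times(0,\infty))$. Translating $\varphi$, we then see that the norm of $u$ in $L^\infty L^2\cap L^2W^{1,2}$ over $(t-2,t+2)$ tends to $0$. By \eqref{maxreg} and another temporal cut-off, so do the norms of $u_t$, $D^2u$ and $\na P$ in $L^{5/4}(\Om\times(t-1,t+1))$. Therefore
\[
 \sup_{x\in\Ombar}Z((x,t),R_0)\to0\qquad\text{as }t\to\infty.
\]
For all large $t$, Lemma \ref{lem:L6} and then Lemma \ref{lem:serrin} apply with $K$ independent of $(x,t)$. Thus $n+|\na c|+|u|\le C$ for large times, and Lemma \ref{lem:smooth} concludes the proof.
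\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lem:conv}
The convergence statements of Theorem \ref{thm:main} iii) hold.
\end{lemma}
\begin{proof}
The function $t\mapsto\io((n-n_*)^2+|\na c|^2+|u|^2)$ is integrable and uniformly continuous on $[T,\infty)$, and so it tends to $0$. As $\io c$ is nonincreasing, $c$ converges in $L^2(\Om)$ to a constant $c_\infty\ge0$. By interpolation with Lemma \ref{lem:ev}, $(n,c,u)\to(n_*,c_\infty,0)$ in $C^2(\Ombar)$. Since $\iint nc<\infty$ but $\iint n=\infty$, we have $c_\infty=0$.

If $\kappa>0$, then $\frac12n_*\le n\le2n_*$ for large $t$, and testing the equations gives
\begin{gather*}
 \frac d{dt}\io c^2+2\io|\na c|^2+n_*\io c^2\le0,\qquad\frac d{dt}\io(n-n_*)^2+\kappa\io(n-n_*)^2\le C_1\io|\na c|^2,\\
 \frac d{dt}\io|u|^2+\io|\na u|^2\le C\io(n-n_*)^2+C\io|f|^2.
\end{gather*}
Hence $\io(n-n_*)^2+C_1\io c^2$ decays exponentially, and so does $\io|u|^2$ if $\io|f|^2$ does. Interpolation carries this over to $C^2(\Ombar)$.
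\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:stokes}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part i) is contained in Lemmas \ref{lem:serrin} and \ref{lem:sigma}, part ii) in Lemmas \ref{lem:sigma} and \ref{lem:smooth}, and part iii) in Lemmas \ref{lem:ev} and \ref{lem:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
Consider any weak solution. By \eqref{basic} and the Cauchy-Schwarz inequality, $\io n$ is bounded, and therefore so is $\int_t^{t+1}\!\io(n^2+|\na c|^2)$ for $t\ge0$. In case a), $\int_t^{t+1}\|g\|_2^2$ is then bounded too, and the inequality $\frac d{dt}\|\na u\|_2^2+\|Au\|_2^2\le\|g\|_2^2$ for the Stokes system shows $u\in L^\infty((0,\infty);L^6(\Om))$.

Thus Proposition \ref{prop:loc} applies at every point, with $p=6$ in case a) and any $p>d+2$ in case b), and with $K$ independent of the point. It follows that $n$ and $\na c$ are bounded in $\Om\times(\tau,\infty)$ for each $\tau>0$, and by \eqref{maxreg} so is $u$. The proof of Lemma \ref{lem:smooth} gives bounds in $C^{2+\gamma,1+\frac\gamma2}(\Ombar\times[\tau,\infty))$. Lemma \ref{lem:log} holds in every dimension, since we can now take $\psi\equiv1$. The energy identity then yields $u\in L^2(\Om\times(0,\infty))$, and the proof of Lemma \ref{lem:conv} is unchanged.

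Finally, the weak solution constructed in Section \ref{sec:ex} inherits \eqref{short}. It is therefore bounded and continuous up to $t=0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{A} D.~R. Adams. A note on Riesz potentials. \emph{Duke Math. J.} 42 (1975), 765--778.
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg. Partial regularity of suitable weak solutions of the Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{CL} X. Cao, J. Lankeit. Global classical small-data solutions for a three-dimensional chemotaxis Navier-Stokes system involving matrix-valued sensitivities. \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art. 107.
\bibitem{CLWW} X. Chen, S. Li, L. Wang, W. Wang. Hausdorff measure for the singularity set of the 3D chemotaxis-Navier-Stokes equations. arXiv:2312.11224.
\bibitem{CY} Y. Chen, J. Yu. Global existence and partial regularity for the three-dimensional chemotaxis-Navier-Stokes system in a half-space. arXiv:2610.13613.
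\bibitem{F} M. Fuest. Upper estimates for the Hausdorff dimension of the temporal singular set in chemotaxis-fluid systems. arXiv:2402.16582.
\bibitem{Ga} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}. 2nd ed., Springer, 2011.
\bibitem{GS} Y. Giga, H. Sohr. Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier-Stokes equations in exterior domains. \emph{J. Funct. Anal.} 102 (1991), 72--94.
\bibitem{H} L.~I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.
\bibitem{K} I. Kukavica. On partial regularity for the Navier-Stokes equations. \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 717--728.
\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov, N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{L} J. Lankeit. Long-term behaviour in a chemotaxis-fluid system with logistic source. \emph{Math. Models Methods Appl. Sci.} 26 (2016), 2071--2109.
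\bibitem{LW} J. Lankeit, Y. Wang. Global existence, boundedness and stabilization in a high-dimensional chemotaxis system with consumption. \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 6099--6121.
\bibitem{LR} Z. Lei, X. Ren. A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing. arXiv:2611.41379.
\bibitem{Li87} G.~M. Lieberman. H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions. \emph{Ann. Mat. Pura Appl.} 148 (1987), 77--99.
\bibitem{Li} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{OAI} OpenAI. Finite time blowup for Navier-Stokes. Manuscript, September 2026.
\bibitem{Se} G.~A. Seregin. Local regularity of suitable weak solutions to the Navier-Stokes equations near the boundary. \emph{J. Math. Fluid Mech.} 4 (2002), 1--29.
\bibitem{SSS} G.~A. Seregin, T.~N. Shilkin, V.~A. Solonnikov. Boundary partial regularity for the Navier-Stokes equations. \emph{Zap. Nauchn. Sem. POMI} 310 (2004), 158--190.
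\bibitem{SWY1} F. Shi, W. Wang, G. Yang. Global regularity for the chemotaxis-Stokes system with signal consumption in $\R^3$. arXiv:2609.35204.
\bibitem{SWY2} F. Shi, W. Wang, G. Yang. Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{So} V.~A. Solonnikov. Schauder estimates for the evolutionary generalized Stokes problem. \emph{Amer. Math. Soc. Transl. Ser. 2} 220 (2007), 165--200.
\bibitem{tuval} I. Tuval, L. Cisneros, C. Dombrowski, C.~W. Wolgemuth, J.~O. Kessler, R.~E. Goldstein. Bacterial swimming and oxygen transport near contact lines. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.
\bibitem{V} D. Vorotnikov. Weak solutions for a bioconvection model related to \emph{Bacillus subtilis}. \emph{Commun. Math. Sci.} 12 (2014), 545--563.
\bibitem{Wang} Y. Wang. Global solvability and eventual smoothness in a chemotaxis-fluid system with weak logistic-type degradation. \emph{Math. Models Methods Appl. Sci.} 30 (2020), 1217--1252.
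\bibitem{W15} M. Winkler. Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities. \emph{SIAM J. Math. Anal.} 47 (2015), 3092--3115.
\bibitem{W16} M. Winkler. Global weak solutions in a three-dimensional chemotaxis-Navier-Stokes system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1329--1352.
\bibitem{W17} M. Winkler. How far do chemotaxis-driven forces influence regularity in the Navier-Stokes system? \emph{Trans. Amer. Math. Soc.} 369 (2017), 3067--3125.
\bibitem{W23} M. Winkler. Does Leray's structure theorem withstand buoyancy-driven chemotaxis-fluid interaction? \emph{J. Eur. Math. Soc.} 25 (2023), 1423--1456.
\bibitem{XO} C. Xue, H.~G. Othmer. Multiscale models of taxis-driven patterning in bacterial populations. \emph{SIAM J. Appl. Math.} 70 (2009), 133--167.
\end{thebibliography}
}

\end{document}
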